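\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\defi}{\mathfrak D}
\newcommand{\Conj}{\mathrm c}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\FF{\mathbb F}
\def\HH{\mathbb H}
\def\OO{\mathcal O}
\def\LL{\mathcal L}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal Hilbert squares]
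{Calabi--Yau and general type varieties with Smith--Thom maximal Hilbert squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every odd dimension at least three, we construct simply connected real
Calabi--Yau manifolds, and real varieties of general type with arbitrarily large
geometric genus, whose Hilbert squares are Smith--Thom maximal. Their real loci
are connected, and we compute all their $\FF_2$-Betti numbers. As an
application, we determine which Hodge numbers can be nonzero for a variety with
maximal Hilbert square and no $2$-torsion in homology: they are the $h^{p,q}$
with $p=q$ or $p+q$ odd. We also show that such a variety with trivial canonical
bundle exists in dimension $n\geq2$ if and only if $n$ is odd.
\end{abstract}

\maketitle


\section{Introduction}
\label{intro}


For every real algebraic variety $X$, Smith theory shows that the number
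$$
\defi(X)=\dim H_*(X(\CC);\FF_2)-\dim H_*(X(\RR);\FF_2)
$$
is nonnegative. It is known as the \emph{Smith--Thom deficiency}, and the
varieties for which it vanishes are said to be \emph{maximal}.

Symmetric powers of maximal varieties are maximal, by a theorem of Franz
\cite{franz}. Kharlamov and R\u asdeaconu discovered that the corresponding
statement for the Hilbert square $X^{[2]}$ fails, and that it fails very often.
There is no maximal Hilbert square among real K3 surfaces \cite{KR1}, among
even-dimensional complete intersections outside a short list \cite{KR2}, or
among real abelian varieties of dimension at least two \cite{KR4}. Hilbert
schemes of more points on surfaces are treated in \cite{fu,bfgk}. On the
positive side, maximal Hilbert squares have been found for certain surfaces with
$p_g=0$, for cubic threefolds, and for varieties with algebraic cohomology such
as toric varieties \cite{fu,KR1,KR2,KR3}.

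All the published examples known to us satisfy $h^{p,q}=0$ for $|p-q|\geq2$.
For surfaces with $\beta_1=0$ there is a classical reason for this. If such a
surface is maximal, the Comessatti inequality forces its real locus to have at
least $1+p_g/2$ components, whereas a maximal Hilbert square requires a
connected real locus \cite[Theorem 1.7]{KR2}. One is thus led to ask whether
holomorphic forms of degree at least two always destroy the maximality of the
Hilbert square and, more generally, which Hodge numbers do.

In this paper we show that forms of odd degree do not, and we answer the general
question for varieties without $2$-torsion. The examples come from a familiar
construction. Take $2g+2$ real hyperplanes in general position in $\PP^n$. For
each pair of them in turn, in any order, blow up the intersection of their
proper transforms. The result is a variety $P$ in which the proper transforms of
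the hyperplanes are disjoint. Let $X_{n,g}$ be the double covering of $P$
branched along their union, with either of the two real structures lifted from
$P$. It is a nonsingular projective variety, and our main result holds for all
of these choices.

\begin{thm}
\label{main}
Let $n=2m+1\geq3$, $g\geq n$, and $X=X_{n,g}$.
\begin{itemize}
\item[1)] Both $X$ and $X^{[2]}$ are Smith--Thom maximal.
\item[2)] The variety $X$ is simply connected, $\Tors_2H_*(X;\ZZ)=0$, and $K_X$
is the pullback of $\OO_{\PP^n}(g-n)$. Moreover, $h^{n,0}(X)=\binom gn$, and
$h^{p,0}(X)=0$ for $0<p<n$.
\item[3)] The real locus is connected, and
$$
\beta_l(X(\RR))=\beta_{n-l}(X(\RR))=
\begin{cases}
\displaystyle\sum_{s=0}^{l}\binom{2g+2}{2s}, & \text{if $0\leq l<m$},\\[3mm]
\displaystyle\sum_{s=0}^{m}\binom{2g+2}{2s}+\frac12\binom{2g}{n},
& \text{if $l=m$}.
\end{cases}
$$
\end{itemize}
\end{thm}

Thus $X_{n,g}$ is a Calabi--Yau manifold for $g=n$ and has general type for
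$g>n$. In contrast with surfaces, the geometric genus of a simply connected
maximal variety of odd dimension imposes no lower bound on the number of real
components. The first member of the series, $X_{3,3}$, is a Calabi--Yau
threefold with $h^{1,1}=29$ and $h^{2,1}=9$, whose connected real locus has
$\beta_1=39=h^{1,1}+h^{2,1}+1$. For comparison, the connected real Calabi--Yau
threefolds studied in \cite{matessi,MR} by means of torus fibrations and central
primitive patchworking are not maximal.

The complex varieties $X_{n,g}$ are not new; see \cite{CH} for resolutions of
this kind and \cite{SXZ} for the Calabi--Yau family. The use of Smith theory on
real double coverings is also classical \cite[Section 2.3]{DK}. Our proof applies
it to the involution that the deck transformation induces on the Hilbert square.
When $n$ is odd, the fixed locus of this involution has the same total Betti
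number as $X^{[2]}$, while all of its cohomology is carried by real algebraic
cycles. To obtain this equality modulo $2$, we use a complex of restriction and
Gysin maps that does not change during the resolution.

Our first application shows that Theorem \ref{main} accounts for every Hodge type
that can occur off the diagonal.

\begin{thm}
\label{hodge}
Let $n\geq2$ and $0\leq p,q\leq n$. The following conditions are equivalent:
\begin{itemize}
\item[1)] there exists a nonsingular real projective variety $X$ of dimension
$n$, with $\Tors_2H_*(X;\ZZ)=0$ and $h^{p,q}(X)\neq0$, whose Hilbert square is
maximal;
\item[2)] either $p=q$, or $p+q$ is odd.
\end{itemize}
If $p+q$ is odd, then $h^{p,q}(X)$ can be made arbitrarily large.
\end{thm}

The implication from 1) to 2) is derived from the Mayer--Vietoris formulas of
\cite{KR4}. For surfaces with $\beta_1=0$ it is contained in \cite{KR1,bfgk}.
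The second application concerns varieties with trivial canonical bundle. It
includes the nonmaximality statement for abelian varieties in
\cite[Theorem 1.2]{KR4} and shows where that phenomenon stops.

\begin{thm}
\label{CY}
Let $n\geq2$.
\begin{itemize}
\item[1)] Let $X$ be a nonsingular real projective variety of dimension $n$ with
trivial canonical bundle and $\Tors_2H_*(X;\ZZ)=0$. If $X^{[2]}$ is maximal,
then $n$ is odd and $h^{p,0}(X)=0$ for $0<p<n$.
\item[2)] For every odd $n$, there is a simply connected variety as in {\rm 1)}
with maximal Hilbert square.
\end{itemize}
\end{thm}

Section \ref{prelim} collects the facts that we need about Smith theory and the
cohomology of Hilbert squares. Section \ref{topology} computes the Betti numbers
of the double coverings. In Section \ref{deficiency} we bound the deficiency of a
Hilbert square from above and from below, and prove Theorem \ref{main}. Theorems
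\ref{hodge} and \ref{CY} are proved in Section \ref{applications}.

\begin{rmk}
By a result of Fu \cite[Section 7]{fu}, Theorem \ref{main} implies that the
Hilbert cube of $X_{n,g}$ is maximal as well. Two questions are not settled
here. The absence of $2$-torsion is a conclusion in Theorem \ref{main}, but it is
a hypothesis in the obstructions of Theorems \ref{hodge} and \ref{CY}, and we do
not know whether it can be dropped. Also, our examples are not projective
complete intersections, so they do not decide which odd-dimensional complete
intersections satisfy the criterion of \cite[Corollary 1.3]{KR2}.
\end{rmk}


\subsection*{Notation and conventions}

\begin{itemize}
\item[1)] A real variety and its space of complex points are denoted by the same
letter. We write $\Conj$ for complex conjugation and $G$ for the group of order
two that it generates. Varieties called $X$ or $P$ are connected. Other
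varieties, such as divisors and fixed loci, may be disconnected.
\item[2)] Cohomology has coefficients in $\FF_2$ when no coefficients are shown.
The Betti numbers over $\FF_2$ and $\QQ$ are written $\beta_k$ and $b_k$. The
subscripts $*$, ``even'' and ``odd'' indicate sums over the corresponding
degrees.
\item[3)] We put $H^{\leq k}=\bigoplus_{j\leq k}H^j$, and
$\Sq=1+\Sq^1+\Sq^2+\cdots$ is the total Steenrod square.
\item[4)] Hyperplanes of $\PP^n$ are in general position if no $n+1$ of them
have a common point.
\end{itemize}


\section{Smith theory and the cohomology of Hilbert squares}
\label{prelim}


\subsection{Smith theory and equivariant cohomology}

We use the following standard facts; see \cite[Chapters III and VII]{bredon}.
The total $\FF_2$-Betti number of the fixed set of a smooth involution on a
compact manifold is at most that of the manifold. A nonsingular real projective
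variety $Y$ is maximal if and only if $H^*_G(Y)\to H^*(Y)$ is surjective. In that
case $H^*_G(Y)\cong H^*(Y)\otimes\FF_2[u]$ as a graded module over
$H^*_G(\mathrm{pt})=\FF_2[u]$, and the restriction
\begin{equation}
\label{localization}
H^*_G(Y)\longrightarrow H^*_G(Y(\RR))=H^*(Y(\RR))[u]
\end{equation}
is injective.

\begin{lem}
\label{twice}
Let $\iota$ be an algebraic involution, defined over $\RR$, of a nonsingular real
projective variety $Y$. If its fixed locus $Y^\iota$ satisfies
$\beta_*(Y^\iota)=\beta_*(Y)$, then $\defi(Y)\leq\defi(Y^\iota)$.
\end{lem}

\begin{proof}
The involution $\iota$ acts on $Y(\RR)$ with fixed set $Y^\iota(\RR)$. Hence
$\beta_*(Y(\RR))\geq\beta_*(Y^\iota(\RR))$.
\end{proof}


\subsection{Hilbert squares of split varieties}

For a nonsingular variety $Y$, the Hilbert square $Y^{[2]}$ is the quotient of
$\Bl_\Delta(Y\times Y)$ by the exchange of factors. The nonreduced subschemes
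form a divisor $E$, the bundle of tangent lines of $Y$, and
$Y^{[2]}\setminus E=Y^{(2)}\setminus\Delta$ is the space of unordered pairs of
distinct points. We need the following results of Totaro.

\begin{thm}[{\cite[Theorems 2.2 and 4.2 and their proofs]{totaro}}]
\label{totaro}
\leavevmode
\begin{itemize}
\item[1)] Let $Y$ be a compact complex manifold of dimension $n\geq1$ with no
$2$-torsion in integral cohomology. Then $Y^{[2]}$ has no $2$-torsion in integral
cohomology, and
\begin{equation}
\label{total}
\beta_*(Y^{[2]})=\binom{\beta_*(Y)}2+(n-1)\beta_*(Y)+\beta_{\rm even}(Y).
\end{equation}
\item[2)] Let $M$ be a closed smooth manifold, and let $Z_i\subset M$ be closed
pseudomanifolds whose classes $z_i$ form a basis of $H^*(M)$. Let
$b\in H^1(M^{(2)}\setminus\Delta)$ be the class of the double covering
$q\colon M^2\setminus\Delta\to M^{(2)}\setminus\Delta$. Then
$H^*(M^{(2)}\setminus\Delta)$ is spanned by the classes $q_*(z_i\otimes z_j)$ and
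$b^a[Z_i^{(2)}\setminus\Delta]$, $a\geq0$.
\item[3)] View $M^{(2)}\setminus\Delta$ as the interior of a compact manifold
whose boundary is the bundle of real tangent lines of $M$. If $z_i$ has degree
$l$, then $[Z_i^{(2)}\setminus\Delta]$ restricts on the boundary to
$b^lz_i+b^{l-1}\Sq^1z_i+\dots+\Sq^lz_i$.
\end{itemize}
\end{thm}

Formula \eqref{total} also holds for disconnected $Y$ of pure dimension, because
$(Y_1\sqcup Y_2)^{[2]}=Y_1^{[2]}\sqcup Y_2^{[2]}\sqcup(Y_1\times Y_2)$.

\begin{defn}
A cohomology class of a nonsingular real projective variety $Y$ is
\emph{real algebraic} if it is the class of an algebraic cycle defined over
$\RR$. We call $Y$ \emph{split} if $H^*(Y)$ is spanned by real algebraic classes.
\end{defn}

Real algebraic classes are preserved by products, and by pullbacks and
pushforwards along real morphisms. In particular, products of split varieties
are split, and so are projectivizations of real algebraic vector bundles on
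them. The next lemma is a variant of \cite[Theorem 1.8]{KR2}; see also
\cite[Section 7]{KR3}.

\begin{lem}
\label{split}
Let $Y$ be a split variety of pure dimension $n\geq1$ whose connected components
are defined over $\RR$. Then $Y^{[2]}$ is split, and both $Y$ and $Y^{[2]}$ are
maximal.
\end{lem}

\begin{proof}
A real algebraic class lifts to $H^*_G$ by means of the equivariant cycle class
map \cite[Section 1.6]{BW}, so every split variety is maximal. It remains to
show that $Y^{[2]}$ is split, and we may assume that $Y$ is connected.

Since $H^{\rm odd}(Y)=0$, the variety $Y$ has neither $2$-torsion nor odd
rational cohomology. The rational cohomology of $Y^{[2]}$ embeds in that of
$\Bl_\Delta(Y\times Y)$, so Theorem \ref{totaro}(1) gives
$H^{\rm odd}(Y^{[2]})=0$. In even degrees we use the exact sequence
$$
H^{2k-2}(E)\longrightarrow H^{2k}(Y^{[2]})\longrightarrow
H^{2k}(Y^{(2)}\setminus\Delta).
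$$
The image of the first map consists of real algebraic classes, since $E$ is
split. Choose the $Z_i$ in Theorem \ref{totaro}(2) to be subvarieties defined
over $\RR$. The last group is then spanned by classes $q_*(z_i\otimes z_j)$ and
$b^{2a}[Z_i^{(2)}\setminus\Delta]$. Each of them extends to a real algebraic
class on $Y^{[2]}$. Indeed, $q$ extends to $\Bl_\Delta(Y\times Y)$, the
subvariety $Z_i^{(2)}\setminus\Delta$ extends by taking its closure, and $b^2$ is
the restriction of the first Chern class of the line bundle
$q_*\OO/\OO_{Y^{[2]}}$, which is defined over $\RR$.
\end{proof}


\section{Topology of the double coverings}
\label{topology}


We shall repeatedly use one property of Gysin maps. Let $i\colon S\to Y$ be the
inclusion of a nonsingular divisor, and let $f\colon Y'\to Y$ be a morphism of
nonsingular projective varieties such that $f^*S=\sum m_aS_a$ is a divisor with
nonsingular components $i_a\colon S_a\to Y'$. Then
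\begin{equation}
\label{pull}
f^*i_*y=\sum_a m_a\,(i_a)_*(f|_{S_a})^*y,\qquad y\in H^*(S).
\end{equation}
To see this, extend $y$ to a tubular neighborhood of $S$ and write $i_*y$ as its
product with the Thom class. In $H^2(Y',Y'\setminus f^{-1}(S))$, the Thom class
of $S$ pulls back to the sum of the Thom classes of the $S_a$, taken with
multiplicities $m_a$.


\subsection{The complex of an even normal crossing divisor}

Let $P$ be a nonsingular projective variety of dimension $n$, and let
$D_1,\dots,D_r$ be nonsingular divisors with simple normal crossings such that
$\sum[D_i]=0$ in $H^2(P)$. For $I\subset\{1,\dots,r\}$ put
$D_I=\bigcap_{i\in I}D_i$, with $D_\varnothing=P$, and define
$$
C^k=C^k(P;D_1,\dots,D_r)=\bigoplus_I H^{k-|I|}(D_I).
$$
Let $d_i\colon C^k\to C^{k+1}$ act on $H^*(D_I)$ as the restriction to
$D_{I\cup\{i\}}$ if $i\notin I$, and as the Gysin map to $D_{I\setminus\{i\}}$ if
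$i\in I$. The $d_i$ commute with each other, by functoriality and \eqref{pull}.
The projection and self-intersection formulas show that $d_i^2$ is
multiplication by $[D_i]$. As the coefficients have characteristic $2$, the map
$d=d_1+\dots+d_r$ satisfies
$$
d^2=\sum_i d_i^2=0.
$$
The complex $(C^*,d)$ resembles the first page of the weight spectral sequence
of a semistable degeneration \cite{steenbrink}, whose differential is also a sum
of restriction and Gysin maps. Here each stratum occurs only once.

\begin{lem}
\label{blowup}
Let $f\colon P'\to P$ be the blowup of $D_1\cap D_2$, and let $D'_i$ be the
proper transform of $D_i$. There is an isomorphism of complexes
$$
\Phi\colon C^*(P;D_1,\dots,D_r)\longrightarrow C^*(P';D'_1,\dots,D'_r).
$$
If $P$ and the $D_i$ are defined over $\RR$, then $\Phi$ takes real algebraic
classes to real algebraic classes.
\end{lem}

\begin{proof}
The $D'_i$ have simple normal crossings, and $\sum D'_i=f^*(\sum D_i)-2Q$, where
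$Q$ is the exceptional divisor. Hence the second complex is defined.

Let $J\subset\{3,\dots,r\}$, and abbreviate $\{1\}\cup J$ to $1J$, and so on.
Then $D'_J=f^{-1}(D_J)$ is the blowup of $D_J$ along $D_{12J}$. Let $Q_J$ be its
exceptional divisor, with inclusion $j\colon Q_J\to D'_J$ and projection
$p\colon Q_J\to D_{12J}$. The map $f$ identifies $D'_{1J}$ with $D_{1J}$ and
$D'_{2J}$ with $D_{2J}$, while $D'_{12J}$ is empty. Define
$$
\Phi=f^*\ \text{ on } H^*(D_J),\ H^*(D_{1J}),\ H^*(D_{2J}),\qquad
\Phi=j_*p^*\ \text{ on } H^*(D_{12J}).
$$
This map preserves degrees and real algebraic classes. It is bijective by the
blowup formula $H^a(D'_J)=f^*H^a(D_J)\oplus j_*p^*H^{a-2}(D_{12J})$.

For $i\geq3$, the maps $f$ and $p$ are transverse to the divisors cut out by
$D_i$, and $D'_i$ is transverse to $Q_J$ when $i\notin J$. Therefore
$d'_i\Phi=\Phi d_i$, by functoriality and \eqref{pull}. It remains to check that
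$(d'_1+d'_2)\Phi=\Phi(d_1+d_2)$.

On $H^*(D_J)$ this is functoriality of restriction. For $y\in H^*(D_{1J})$ we
have $d'_2\Phi y=0$. The divisor $D_{1J}\subset D_J$ pulls back to $D'_{1J}+Q_J$,
so \eqref{pull} reads
$$
\Phi d_1y=d'_1\Phi y+\Phi d_2y,
$$
as required. The case of $H^*(D_{2J})$ is symmetric. Finally, let
$z\in H^*(D_{12J})$. Under the identification $D'_{1J}=D_{1J}$, the divisor $Q_J$
cuts out $D_{12J}$ transversally, and $p$ is the identity on this intersection.
Hence $d'_1\Phi z=\Phi d_2z$ by \eqref{pull}, and likewise
$d'_2\Phi z=\Phi d_1z$.
\end{proof}


\subsection{Hyperplane arrangements}

\begin{lem}
\label{koszul}
Let $n\geq1$, let $r>n+1$ be even, and let $L_1,\dots,L_r\subset\PP^n$ be
hyperplanes in general position. The cohomology of $C^*(\PP^n;L_1,\dots,L_r)$
vanishes in all degrees other than $n$, and has dimension $\binom{r-2}{n}$ in
degree $n$.
\end{lem}

\begin{proof}
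Let $K^*=\FF_2[h]\otimes\Lambda(e_1,\dots,e_r)$, where $\deg h=2$ and
$\deg e_i=1$. Equip it with the differential
$d=\sum_i(e_i\wedge{}+h\,\partial_i)$, where $\partial_i$ is the contraction with
the covector dual to $e_i$. We have $d^2=rh=0$ and
$d\partial_1+\partial_1d=\mathrm{id}$, so $K^*$ is an acyclic complex.

Sending $h^ae_I$ to the $a$-th power of the hyperplane class of $L_I$ defines a
chain map $K^*\to C^*$. Since $L_I\cong\PP^{n-|I|}$ for $|I|\leq n$, this map is
bijective in degrees at most $n$. Hence $H^k(C^*)=0$ for $k<n$.

Poincar\'e duality on the strata gives a perfect pairing between $C^k$ and
$C^{2n-k}$. Restriction and Gysin maps are adjoint, so $d$ is self-adjoint, and
$H^k(C^*)=0$ for $k>n$ as well. Finally,
$$
\chi(C^*)=\sum_{s=0}^n(-1)^s\binom rs(n+1-s)
$$
is the coefficient of $t^n$ in $(1-t)^r(1-t)^{-2}$, which equals
$(-1)^n\binom{r-2}n$.
\end{proof}

Let now $g\geq n\geq1$, and let $\varpi\colon P\to\PP^n$ be the sequence of
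blowups described in the introduction. Denote by $i\colon D\to P$ the inclusion
of the disjoint union of the proper transforms of the $2g+2$ real hyperplanes.

\begin{cor}
\label{base}
The varieties $P$ and $D$ are split, and
\begin{equation}
\label{betti-P}
\beta_{2l}(P)=\sum_{s=0}^{\min(l,n-l)}\binom{2g+2}{2s},\qquad 0\leq l\leq n.
\end{equation}
If $n$ is odd, then $\Ker i^*=\im i_*$ in $H^*(P)$, while the subquotient
$\Ker i_*/\im i^*$ of $H^*(D)$ is concentrated in degree $n-1$ and has dimension
$\binom{2g}n$.
\end{cor}

\begin{proof}
Repeated application of Lemma \ref{blowup} identifies the complex of Lemma
\ref{koszul} with $H^*(P)\oplus H^{*-1}(D)$, equipped with the differential
$i^*+i_*$. The former is spanned by classes of real linear subspaces, so $P$ and
$D$ are split. In particular they have no odd cohomology, whence
$C^{2l}=H^{2l}(P)$ and $C^{2l+1}=H^{2l}(D)$. A stratum $L_I$ with $|I|=2s$
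contributes one dimension to $C^{2l}$ exactly when $0\leq l-s\leq n-2s$, which
gives \eqref{betti-P}. The last assertion is Lemma \ref{koszul}.
\end{proof}

Each blowup subtracts twice the exceptional divisor from the pullback of the
branch divisor, and adds it once to the pullback of the canonical class.
Consequently, $D$ is the zero divisor of a real section $\varphi$ of
$\LL^{\otimes2}$, where $\LL$ is a line bundle defined over $\RR$ and
\begin{equation}
\label{canonical}
K_P\otimes\LL\cong\varpi^*\OO_{\PP^n}(g-n).
\end{equation}
The variety $X_{n,g}$ is given by the equation $w^2=\pm\varphi$ in the total
space of $\LL$.


\subsection{Betti numbers of the covering}

Consider a double covering $\pi\colon X\to P$ of nonsingular projective
varieties, branched along a nonempty nonsingular divisor $i\colon D\to P$. Let
$\iota$ be the deck transformation, and identify its fixed locus with $D$. We
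impose the conditions
\begin{equation}
\label{exact}
H^{\rm odd}(P)=0,\qquad H^{\rm odd}(D)=0,\qquad \Ker i^*=\im i_*.
\end{equation}
By Corollary \ref{base}, they hold for $X_{n,g}$ when $n$ is odd.

\begin{prop}
\label{cover}
Under the conditions \eqref{exact}, the following assertions hold:
\begin{itemize}
\item[1)] $\beta_*(X)=\beta_*(D)$ and $\Tors_2H_*(X;\ZZ)=0$;
\item[2)] $\pi^*\colon H^{2l}(P;\QQ)\to H^{2l}(X;\QQ)$ is an isomorphism, and
$\beta_{2l}(X)=\beta_{2l}(P)$;
\item[3)] $\beta_{2l+1}(X)$ is the dimension of the degree $2l$ part of
$\Ker i_*/\im i^*$.
\end{itemize}
\end{prop}

\begin{proof}
The maps $i^*$ and $i_*$ are adjoint, so they have the same rank $\rho$. By
\eqref{exact}, $\beta_*(P)=2\rho$, and the sequence of the pair gives
$$
\beta_*(P,D)=\beta_*(P)+\beta_*(D)-2\rho=\beta_*(D).
$$
The cokernel of the inclusion of sheaves $\FF_2\to\pi_*\FF_2$ is the constant
sheaf on $P\setminus D$ extended by zero. This yields the Smith sequence
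\begin{equation}
\label{smith}
\cdots\to H^k(P)\xrightarrow{\pi^*}H^k(X)\to H^k(P,D)\to H^{k+1}(P)\to\cdots.
\end{equation}
Since $\pi^*D$ is twice the ramification divisor, \eqref{pull} shows that
$\im i_*\subset\Ker\pi^*$. Therefore
\begin{equation}
\label{upper-X}
\beta_*(X)=\beta_*(P)+\beta_*(P,D)-2\dim\Ker\pi^*\leq\beta_*(D).
\end{equation}
In the other direction, the Lefschetz formula for $\iota$ gives
\begin{equation}
\label{lower-X}
\beta_*(D)=\chi(D)=\sum_k(-1)^k\tr\bigl(\iota^*\,|\,H^k(X;\QQ)\bigr)
\leq b_*(X)\leq\beta_*(X).
\end{equation}
All inequalities in \eqref{upper-X} and \eqref{lower-X} are thus equalities.
This proves 1). It also shows that $\iota^*=(-1)^k$ on $H^k(X;\QQ)$, which
implies 2), and that $\Ker\pi^*=\im i_*$.

As $H^{2l+1}(P)=0$, we have $H^{2l+1}(P,D)=H^{2l}(D)/i^*H^{2l}(P)$, and
\eqref{smith} gives an exact sequence
$$
0\to H^{2l+1}(X)\to H^{2l}(D)/i^*H^{2l}(P)\to i_*H^{2l}(D)\to0.
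$$
Counting dimensions proves 3).
\end{proof}


\section{The Smith--Thom deficiency of the Hilbert square}
\label{deficiency}


\subsection{An upper bound via the deck transformation}

\begin{thm}
\label{upper}
Let $\pi\colon X\to P$ be a double covering of nonsingular real projective
varieties of dimension $n\geq2$, defined over $\RR$ and satisfying \eqref{exact}.
Then
$$
\defi(X)\leq\defi(D)\qquad\text{and}\qquad
\defi(X^{[2]})\leq\defi(D^{[2]})+\defi(P).
$$
\end{thm}

\begin{proof}
The first inequality follows from Proposition \ref{cover}(1) and Lemma
\ref{twice}.

The deck transformation induces an involution of $X^{[2]}$, defined over $\RR$.
An invariant pair of distinct points either lies in $D$ or is a fiber of $\pi$.
An invariant nonreduced subscheme consists of a point $x\in D$ and an eigenline
of the differential of $\iota$ at $x$. If the eigenvalue is $+1$, the subscheme
lies in $D$. If it is $-1$, the subscheme is the scheme-theoretic fiber of $\pi$
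through $x$. No fiber of $\pi$ is a subscheme of $D$. Hence
\begin{equation}
\label{fixed}
(X^{[2]})^\iota=D^{[2]}\sqcup P,
\end{equation}
where $P$ is embedded by the real morphism $y\mapsto\pi^{-1}(y)$.

Put $\beta=\beta_*(X)=\beta_*(D)$. By Proposition \ref{cover}, formula
\eqref{total} applies to $X$, and $\beta_{\rm even}(X)=\beta_*(P)$. It also
applies to $D$, which has dimension $n-1$ and $\beta_{\rm even}(D)=\beta$. We
obtain
\begin{align*}
\beta_*(X^{[2]})&=\binom\beta2+(n-1)\beta+\beta_*(P),\\
\beta_*(D^{[2]})&=\binom\beta2+(n-1)\beta.
\end{align*}
So $X^{[2]}$ and its fixed locus \eqref{fixed} have the same total Betti number,
and Lemma \ref{twice} gives the second inequality.
\end{proof}

Together with Lemma \ref{split}, this yields the following criterion.

\begin{cor}
\label{criterion}
In the setting of Theorem \ref{upper}, suppose that $P$ and $D$ are split and
that the components of $D$ are defined over $\RR$. Then $X$ and $X^{[2]}$ are
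maximal. \qed
\end{cor}


\subsection{A lower bound via two filtrations}
\label{filtrations}

In this subsection $X$ is an arbitrary maximal nonsingular real projective
variety of dimension $n\geq2$ with $\Tors_2H_*(X;\ZZ)=0$, and $F=X(\RR)$.

Setting $u=1$ identifies $H^k_G(F)$ with $H^{\leq k}(F)$. Let
$V_k\subset H^{\leq k}(F)$ be the image of $H^k_G(X)$, and put
$W_l=\Sq(H^{\leq l}(F))\subset H^{\leq2l}(F)$. Both filtrations are increasing,
and $V_k\cdot V_{k'}\subset V_{k+k'}$. Since \eqref{localization} is injective
and $\Sq$ is an automorphism of $H^*(F)$, we have
\begin{equation}
\label{dims}
\dim V_k=\sum_{j\leq k}\beta_j(X),\qquad \dim W_l=\sum_{j\leq l}\beta_j(F).
\end{equation}
The filtration $V$ is the cohomological Kalinin filtration. Its comparison with
$W$ underlies Kalinin's notion of effectivity, which was applied to Hilbert
squares in \cite{KR3}.

We recall the decomposition of $X^{[2]}(\RR)$ from \cite[Section 3]{KR2}. The
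hypersurface $E(\RR)$ is the bundle of tangent lines of $F$. On one side it
bounds a compact manifold $\HH_0$ with interior $(X\setminus F)/G$. On the other
side it bounds a compact manifold $\HH$ whose interior is the union of the spaces
$F_i^{(2)}\setminus\Delta$, where the $F_i$ are the components of $F$. The
classes of the natural double coverings of $\HH_0$ and $\HH$ both restrict to the
class $b\in H^1(E(\RR))$ of the tautological line bundle. Let
$$
\mu^k\colon H^k(\HH_0)\oplus H^k(\HH)\longrightarrow H^k(E(\RR))
$$
be the sum of the restriction maps, and put $R=\sum_{k=0}^{n-1}\rank\mu^k$. In
the notation \eqref{dims}, Theorems 4.1 and 4.5 of \cite{KR4} state that
\begin{equation}
\label{KR-formula}
\frac14\defi(X^{[2]})=
\begin{cases}
\displaystyle R-\sum_{l<m}\dim V_{2l+1}-\sum_{l<m}\dim W_l, & n=2m,\\[4mm]
\displaystyle R-\sum_{l\leq m}\dim V_{2l}-\sum_{l<m}\dim W_l
-\frac12\beta_{\rm odd}(X), & n=2m+1.
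\end{cases}
\end{equation}

\begin{prop}
\label{lower}
The following inequality holds:
$$
\frac14\defi(X^{[2]})\geq
\sum_{2l<n}\dim\frac{V_{2l}+W_l}{W_l}
+\sum_{2l+1<n}\dim\frac{V_{2l+1}+W_l}{V_{2l+1}}.
$$
\end{prop}

\begin{proof}
If $n=2m+1$, then maximality and Poincar\'e duality give
$$
\dim W_m=\tfrac12\beta_*(X)=\dim V_{2m}+\tfrac12\beta_n(X),
$$
and hence
$$
\tfrac12\beta_{\rm odd}(X)=\sum_{l<m}(\dim V_{2l+1}-\dim V_{2l})
+\dim W_m-\dim V_{2m}.
$$
For both parities, \eqref{KR-formula} therefore takes the form
$$
\frac14\defi(X^{[2]})=R-\sum_{2l<n}\dim W_l-\sum_{2l+1<n}\dim V_{2l+1}.
$$
For $k<n$ we have $H^k(E(\RR))=\bigoplus_{j\leq k}b^{k-j}H^j(F)$, which we
identify with $H^{\leq k}(F)$ by setting $b=1$. It suffices to show that
$\im\mu^k$ contains $V_k$ and $W_{\lfloor k/2\rfloor}$.

The manifold $\HH_0$ is the quotient by $G$ of the complement of an invariant
open tubular neighborhood of $F$ in $X$. This gives a restriction map
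$H^*_G(X)\to H^*(\HH_0)$. Its composition with the restriction to $E(\RR)$ is
\eqref{localization} followed by the substitution $u=b$. Thus
$V_k\subset\im\mu^k$. Next, if $v\in H^l(F)$ and $2l\leq k$, then Theorem
\ref{totaro}(3) shows that $b^{k-2l}\sum_ib^{l-i}\Sq^iv$ extends to $\HH$. Thus
$\Sq v\in\im\mu^k$.
\end{proof}

\begin{cor}
\label{sandwich}
If $X^{[2]}$ is maximal, then $V_{2l}\subset W_l$ for $2l\leq n$, and
$W_l\subset V_{2l+1}$ for $2l+1<n$.
\end{cor}

\begin{proof}
Proposition \ref{lower} gives everything except the inclusion $V_n\subset W_l$
for $n=2l$, which we deduce by duality. Let $\bar w=\sum\bar w_j$ be the inverse
of the total Stiefel--Whitney class of $F$. Let $z=\sum z_j\in V_{2n-1}$, with
$z_j\in H^j(F)$. The class $\sum b^{2n-1-j}z_j$ extends to $\HH_0$, so it
vanishes on the fundamental class of $\partial\HH_0=E(\RR)$. Integration along
the fibers of $E(\RR)\to F$ sends $b^{n-1+j}$ to $\bar w_j$, and therefore
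\begin{equation}
\label{residue}
\langle z\bar w,[F]\rangle=0\qquad\text{for all } z\in V_{2n-1}.
\end{equation}
Write an element of $V_n$ as $\Sq v$, with $v\in H^*(F)$. For every
$v'\in H^{\leq l-1}(F)$ we have $\Sq v'\in W_{l-1}\subset V_{n-1}$, so that
$\Sq(vv')\in V_{2n-1}$. By Wu's formula and \eqref{residue},
$$
\langle vv',[F]\rangle=\langle\Sq(vv')\,\bar w,[F]\rangle=0.
$$
Poincar\'e duality now shows that $v\in H^{\leq l}(F)$.
\end{proof}


\subsection{Proof of Theorem \ref{main}}

By Corollary \ref{base}, the covering $X\to P$ satisfies the hypotheses of
Corollary \ref{criterion}. This proves the first assertion.

\smallskip

Proposition \ref{cover} and Corollary \ref{base} show that $X$ has no
$2$-torsion and that
\begin{equation}
\label{betti-X}
\beta_{2l}(X)=\beta_{2l}(P),\qquad \beta_n(X)=\binom{2g}n,\qquad
\beta_k(X)=0\ \text{ for odd } k\neq n.
\end{equation}
We have $K_X=\pi^*(K_P\otimes\LL)$ and $\pi_*K_X=(K_P\otimes\LL)\oplus K_P$.
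Since $P$ is rational, \eqref{canonical} gives the stated canonical bundle and
$h^{n,0}(X)=h^0(\OO_{\PP^n}(g-n))=\binom gn$. For $0<p<n$, the number
$h^{p,0}(X)$ vanishes by \eqref{betti-X} if $p$ is odd, and by Proposition
\ref{cover}(2) if $p$ is even.

To finish the second assertion, let $U\subset\PP^n$ be the complement of the
hyperplanes $L_i$. The group $\pi_1(U)$ is abelian and is generated by the
meridians $\gamma_i$ of the hyperplanes \cite{hattori}. The preimage
$\widetilde U\subset X$ of $U$ is Zariski open, so $\pi_1(\widetilde U)$ maps
onto $\pi_1(X)$. The group $\pi_1(\widetilde U)$ is the subgroup of words of
even length in the $\gamma_i$, and is generated by the elements $\gamma_i^2$ and
$\gamma_i\gamma_j$, $i\neq j$. The first of these lifts to a meridian of a
component of the ramification divisor. The second is a meridian of the
exceptional divisor of $P$ over $L_i\cap L_j$, at a general point of which $\pi$
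is unramified. Both therefore lift to loops that bound discs in $X$, and
$\pi_1(X)=1$.

\smallskip

For the third assertion, let $l<m$. By \eqref{betti-X} and \eqref{dims} we have
$V_{2l}=V_{2l+1}$, so Corollary \ref{sandwich} gives $W_l=V_{2l}$. Taking
successive differences of dimensions, we find
$$
\beta_l(X(\RR))=\beta_{2l}(X),\qquad 0\leq l<m.
$$
In particular, $X(\RR)$ is connected. The equality
$\beta_*(X(\RR))=\beta_*(X)$ and Poincar\'e duality then give
$\beta_m(X(\RR))=\beta_{2m}(X)+\frac12\beta_n(X)$. It remains to substitute
\eqref{betti-X} and \eqref{betti-P}.
\qed


\section{Applications}
\label{applications}


\subsection{Hodge numbers}

We first translate Corollary \ref{sandwich} into a statement about the action of
complex conjugation.

\begin{prop}
\label{sign}
Let $X$ be a nonsingular real projective variety of dimension $n\geq2$ with
$\Tors_2H_*(X;\ZZ)=0$. If $X^{[2]}$ is maximal, then $\Conj^*=(-1)^l$ on
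$H^{2l}(X;\QQ)$ for every $l$.
\end{prop}

\begin{proof}
In dimension at least two, the maximality of $X^{[2]}$ implies that of $X$
\cite[Theorem 1.1]{KR2}, so the results of Section \ref{filtrations} apply.
Since $\Conj$ has degree $(-1)^n$, Poincar\'e duality allows us to assume that
$0<2l\leq n$.

Let $x\in H^{2l}(X)$, and choose a lift $\tilde x\in H^{2l}_G(X)$. By Corollary
\ref{sandwich}, its image in $V_{2l}$ has the form $\Sq v+y$, where
$v\in H^l(F)$ and $y\in W_{l-1}\subset V_{2l-1}$. After adding to $\tilde x$ an
element of $uH^{2l-1}_G(X)$, which does not change $x$, we have
$$
\tilde x|_F=\sum_{i=0}^lu^{l-i}\Sq^iv.
$$
The relations $\Sq^1u^a=au^{a+1}$, $\Sq^1\Sq^i=(i+1)\Sq^{i+1}$ and
$\Sq^{l+1}v=0$ yield
$$
\Sq^1(\tilde x|_F)=\sum_{i=0}^l\bigl((l-i)+i\bigr)u^{l-i+1}\Sq^iv
=l\,u\,\tilde x|_F.
$$
As \eqref{localization} is injective, $(\Sq^1+\,lu)\tilde x=0$.

Let $\ZZ/4(l)$ denote the group $\ZZ/4$ on which $\Conj$ acts by $(-1)^l$. The
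operation $\Sq^1+\,lu$ is the Bockstein homomorphism of the sequence
$0\to\FF_2\to\ZZ/4(l)\to\FF_2\to0$. Hence $\tilde x$ lifts to
$H^{2l}_G(X;\ZZ/4(l))$, and $x$ lifts to a class in $H^{2l}(X;\ZZ/4)$ that is
fixed by $\tau=(-1)^l\Conj^*$.

Let $\Lambda$ be the quotient of $H^{2l}(X;\ZZ)$ by its torsion. In the absence
of $2$-torsion, $H^{2l}(X;\ZZ/4)=\Lambda/4\Lambda$ and
$H^{2l}(X)=\Lambda/2\Lambda$. The lifts just constructed generate
$\Lambda/4\Lambda$ by Nakayama's lemma, so $\tau\equiv1\pmod4$ on $\Lambda$. If
the involution $\tau$ were not the identity, there would be a primitive vector
$\alpha\in\Lambda$ with $\tau\alpha=-\alpha$. This would give
$2\alpha\in4\Lambda$, which is impossible.
\end{proof}


\subsubsection{Proof of Theorem \ref{hodge}}

Let $X$ be as in 1), and suppose that $p+q$ is even. Since $\Conj$ is
antiholomorphic, the complex linear extension of $\Conj^*$ maps $H^{p,q}(X)$ onto
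$H^{q,p}(X)$. By Proposition \ref{sign}, it is a scalar on $H^{p+q}(X;\CC)$. As
$H^{p,q}(X)\neq0$, we conclude that $p=q$.

Conversely, if $p=q$, we take $X=\PP^n$ and apply Lemma \ref{split}. If $p+q$ is
odd, put $k=|p-q|$, choose $g\geq k$, and let
$$
X=X_{k,g}\times\PP^{n-k}.
$$
For $k=1$, the first factor is a hyperelliptic curve with $2g+2$ real branch
points. The variety $X$ is a double covering of $P\times\PP^{n-k}$ branched along
$D\times\PP^{n-k}$. By Corollary \ref{base} and the K\"unneth formula, these two
varieties are split and satisfy \eqref{exact}. Proposition \ref{cover} and
Corollary \ref{criterion} show that $X$ has no $2$-torsion and that $X^{[2]}$ is
maximal. Finally, $\min(p,q)\leq n-k$, so \eqref{canonical} gives
$$
h^{p,q}(X)\geq h^{k,0}(X_{k,g})=\binom gk.
$$
This number is positive and tends to infinity with $g$.
\qed


\subsection{Varieties with trivial canonical bundle}

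\begin{proof}[Proof of Theorem \ref{CY}]
If $K_X$ is trivial, then Serre duality and Hodge symmetry give
$h^{p,0}(X)=h^{n-p,0}(X)$. In particular $h^{n,0}(X)=1$, so $n$ is odd by
Theorem \ref{hodge}. For $0<p<n$, one of the positive integers $p$ and $n-p$ is
even, and Theorem \ref{hodge} gives $h^{p,0}(X)=0$. This proves 1). For 2), take
$X_{n,n}$ and apply Theorem \ref{main}.
\end{proof}


\end{document}
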